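# Robust Mechanism Design without Equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** Informationally robust mechanisms perform well whatever the players know, provided that the players are in equilibrium. This paper removes the proviso. Any finite mechanism for private goods can be converted into a finite mechanism in which iterated strict dominance pins down the outcome, up to $\varepsilon$, at an $\varepsilon$-correlated equilibrium of the original. The conversion uses only a bound on values. One mechanism works on every finite type space, with interdependent values, without a common prior, and at all degrees of cursedness. If players are fully cursed or know their own values, the result extends to public decisions. Consequently, with private goods or fully cursed players, the best worst-case guarantee under rationalizability equals the best under equilibrium. With $N$ bidders and a common value, a simple prior-free auction extracts the full surplus up to $2/\sqrt N$ under all rationalizable play.

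## 1 Introduction

A bidder in a common-value auction has two hard tasks. She must predict how her rivals bid, and she must work out what their bids imply about the object. Bayesian Nash equilibrium assumes that she does both correctly. Cursed equilibrium (Eyster and Rabin, 2005) lets her fail at the second task. Cursed rationalizability (Cohen and Li, 2026) lets her fail at both.

When can we do without equilibrium? Cohen and Li show that it adds nothing to the bounds on behavior in supermodular games. In standard auctions, however, rationalizability says little. Every bid survives in the second-price auction that they study, unless caution is imposed. In symmetric first-price auctions, every positive bid below the equilibrium bid survives (Battigalli and Siniscalchi, 2003).

The question is pressing for a seller who knows little about her buyers. Informationally robust design offers her a *guarantee*: a level of revenue that holds across all information structures and all equilibria (Du, 2018; Brooks and Du, 2021, 2024). But a seller who knows so little is often in a new market, where buyers have had no chance to reach equilibrium. How much of the guarantee can she keep if she relies only on rationalizability?

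This paper shows that she can keep all of it.

An example conveys part of the idea. Divide a common-value good into small shares. Bidders submit orders simultaneously, and the seller fills them in a fixed sequence. Each share sold raises the price by one step, and the price falls by one step between bidders. The first bidder's payoff does not depend on anyone else, so one round of deletion determines her order, once ties are broken. The second bidder can then predict it, and so on. Each bidder pushes the expected price up to roughly her own expected value, whether or not she is cursed. With values in $[0,1]$, revenue is within $2/\sqrt N$ of the full surplus (Proposition 5.3).

Most mechanisms have no such ordering. Each player's best action depends on everyone else's, and this circularity is why we resort to equilibrium. The main observation of this paper is that the circularity can be removed by an arbitrarily small change in outcomes.

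Give the players a correlation device whose signals are the nodes of a tree, and ask each player for a plan: an action for every node. Then settle her action at each node against a *forecast* of her opponents' play, namely their average play at the preceding sibling of that node. Forecasts look only backward, so the game unravels node by node. For a large tree, the forecasts are accurate on average *whatever plans are submitted*. So the allocations promised to the different players are almost jointly feasible, and with private goods a slight scaling makes them exactly feasible.

The result is a one-shot mechanism whose rationalizable outcomes all lie near a single approximate correlated equilibrium of the original mechanism (Theorem 4.1). The designer needs to know neither the type space nor who is cursed.

A public decision cannot be adjusted separately for each player. There, the designer can instead insure each player in cash against her opponents' deviations. This works when players act as if they know their own values, which is exactly how fully cursed players act. So for fully cursed players the result covers every finite mechanism with quasilinear utility (Theorem 4.2).

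In both cases, the optimal guarantee under rationalizability equals the optimal guarantee under equilibrium (Theorem 5.2). This holds for revenue and for welfare, and for any number of players. With private goods it includes the classical case of rational bidders.

### 1.1 Related literature

The closest antecedent is the work of Abreu and Matsushima (1992a,b), who implement social choice functions virtually by iterated dominance. Their mechanism is tailored to a known finite type space. Bergemann and Morris (2009), Oury and Tercieux (2012), Artemov et al. (2013), and Ollár and Penta (2017) relax that knowledge. They fix a social choice function and find conditions under which it can be implemented. Here the outcome may vary with beliefs, and in return no condition on beliefs or on the strength of interdependence is needed for private goods. The proof of Theorem 4.2 borrows from Abreu and Matsushima the division of the outcome into many small pieces. It borrows from Ollár and Penta the use of transfers to offset strategic externalities.

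Guarantees across information structures are studied by Bergemann et al. (2017), Du (2018), and Brooks and Du (2020, 2021, 2024), all under equilibrium. Chung and Ely (2007) and Bachrach et al. (2026) compare dominant-strategy and Bayesian guarantees with private values. Yamashita (2015) studies guarantees in undominated strategies, and Dekel and Wolinsky (2003) study rationalizability in large private-value auctions. To my knowledge, the equality of the rationalizable and equilibrium guarantees is new even for rational bidders and one common-value good.

The tree comes from online learning. Foster and Vohra (1997) linked calibrated forecasts to correlated equilibrium. Prediction at a random time scale appears in Drucker (2013), and trees of learners appear in Dagan et al. (2024) and Peng and Rubinstein (2024). Lemma 3.2 adapts the entropy argument of Peng (2025); see also Fishelson et al. (2025). The new step is to use such forecasts as the settlement rule of a one-shot mechanism.

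## 2 Definitions

There are $N\ge2$ players and a finite set $O$ of allocations, which includes a status quo $\varnothing$. A **type space** consists of:

- a finite set $\Theta$ of states, and values $v_i(o,\theta)\in[-1,1]$ with $v_i(\varnothing,\theta)=0$;
- finite type sets $T_i$;
- for each type $t_i$, a belief in $\Delta(\Theta\times T_{-i})$ and a degree of cursedness $\chi(t_i)\in[0,1]$.

Utility is value minus payment. A common prior is not assumed until Section 5.

**Goods are private** if three conditions hold. Allocations are profiles $(o_1,\dots,o_N)$ of bundles, with $\varnothing$ the profile of empty bundles. Player $i$'s value depends only on $o_i$ and $\theta$. And $O$ is closed under emptying any player's bundle. This covers single-good auctions, combinatorial auctions, and assignment problems.

A **mechanism** $M=(A,q,p)$ has finite message sets $A_i$, an allocation rule $q:A\to\Delta(O)$, and a payment rule $p:A\to\mathbb R^N$. Both rules extend linearly to $\Delta(A)$. Each player has a designated default message $a_i^0$. The mechanism is **secure** if the default gives her nonnegative utility in every state against every $a_{-i}$. The distance between outcomes $(q,p)$ and $(q',p')$ is $\|q-q'\|_1+\|p-p'\|_1$.

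The **virtual value** of type $t_i$ in state $\theta$ is the vector
$$w_i:=(1-\chi(t_i))\,v_i(\cdot,\theta)+\chi(t_i)\,\mathbb E[v_i(\cdot,\theta')\mid t_i]\in[-1,1]^O .$$
Her **virtual payoff** is $g_i(w_i;a):=w_i\cdot q(a)-p_i(a)$. Its absolute value is at most $L:=1+\max_{i,a}|p_i(a)|$.

A **conjecture** for $t_i$ is a distribution on $\Theta\times T_{-i}\times A_{-i}$ that extends her belief. A **cursed response** to a conjecture is a message that maximizes her expected virtual payoff. By Proposition 2.10 of Cohen and Li (2026), this is their $\chi(t_i)$-cursed response.

**Definition 2.1 (Cursed rationalizability).** Let $C^{t_i}(0):=A_i$. Let $C^{t_i}(k)$ consist of the messages in $C^{t_i}(k-1)$ that are cursed responses to some conjecture under which every opposing type $t_j$ sends messages in $C^{t_j}(k-1)$. Let $C^{t_i}(\infty):=\bigcap_k C^{t_i}(k)$.

This is Cohen and Li's definition, except that the degree of cursedness may vary with the type. It amounts to iterated strict dominance in virtual payoffs. When all degrees are zero, it is interim correlated rationalizability (Dekel et al., 2007). A **cursed equilibrium** is a Bayesian Nash equilibrium in virtual payoffs. By induction on $k$, it uses only messages in $C(\infty)$.

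A **device** sends each player one of finitely many signals, independently of the state and the types. A **plan** for $i$ maps her signals to $\Delta(A_i)$. An **$\varepsilon$-correlated equilibrium** is a device, together with a plan $x_i^*(t_i)$ for each type, such that no type can raise her expected virtual payoff by more than $\varepsilon$ by changing her plan.

**Definition 2.2 (Simulation).** Mechanism $M'$ **$\varepsilon$-simulates $M$ in $K$ rounds** on a type space if $M$ has an $\varepsilon$-correlated equilibrium $x^*$ on that type space with the following property. For every type profile $t$, every message profile of $M'$ in $\prod_i C^{t_i}(K)$ yields an outcome within $\varepsilon$ of the expected outcome of $x^*(t)$ in $M$.

## 3 Playing against forecasts

Fix a mechanism $M$. We call its messages *actions*, and identify each action with its point mass.

### 3.1 Unraveling

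We break ties with a small fee. For $\eta\in(0,1)$ and $y\in\Delta(A_i)$, let $\phi_i(y):=\eta\|y-a_i^0\|_2^2$, which is at most $2\eta$. For $c\in\mathbb R^{A_i}$, let $b_i(c)$ maximize $c\cdot y-\phi_i(y)$ over $\Delta(A_i)$. This is the Euclidean projection of $a_i^0+c/(2\eta)$ onto the simplex. Hence
$$\|b_i(c)-b_i(c')\|_1\le\Lambda\|c-c'\|_\infty,\qquad \Lambda:=|A|/(2\eta).\tag{1}$$

To keep mechanisms finite, we use grids. Given $\delta\in(0,1)$, choose a finite $D_i\subset\Delta(A_i)$ containing $a_i^0$ such that, whenever $\|c\|_\infty\le5L$, every maximizer of $c\cdot y-\phi_i(y)$ over $D_i$ is within $\ell_1$-distance $\delta$ of $b_i(c)$. Any fine enough grid will do. The objective is uniformly Lipschitz, and at $y$ it falls short of its maximum by at least $\eta\|y-b_i(c)\|_2^2$.

Suppose that each player $i$ has finitely many **slots**, each with a date in $\{1,\dots,K\}$, and chooses $x_i(u)\in\Delta(A_i)$ in slot $u$. A **forecast** for that slot is a function $f_i(u;x_{-i})\in\Delta(A_{-i})$. Forecasts are **ordered** if each depends only on opponents' choices at earlier dates, and moves by at most $Ne$ in $\ell_1$ when each of those choices moves by at most $e$.

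Given ordered forecasts and a type space, define by recursion on dates
$$c_i^*(u\mid t_i):=\mathbb E\big[g_i\big(w_i;\,\cdot\,,f_i(u;x^*_{-i}(t_{-i}))\big)\,\big|\,t_i\big],\qquad x_i^*(u\mid t_i):=b_i\big(c_i^*(u\mid t_i)\big).\tag{2}$$

**Lemma 3.1 (Unraveling).** *Fix ordered forecasts, and consider a mechanism in which each message of $i$ includes a choice $x_i(u)\in D_i$ for each of her slots. Suppose that in any cursed response to any conjecture, each $x_i(u)$ maximizes $c\cdot y-\phi_i(y)$ over $D_i$, for some $c$ within sup-distance $\delta$ of the conjectured expectation of $g_i(w_i;\cdot,f_i(u;x_{-i}))$. Then every message in $C^{t_i}(K)$ satisfies, in every slot,*
$$\|x_i(u)-x_i^*(u\mid t_i)\|_1\le\xi:=\delta(1+\Lambda)(1+\Lambda LN)^K .$$

*Proof.* Let $e_k$ be the largest such distance over all types, all messages that survive $k$ rounds, and all slots dated $k$ or earlier. Set $e_0:=0$.

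Take a message in $C^{t_i}(k)$, a conjecture that justifies it, and a slot $u$ dated $k$ or earlier. Throughout the support of the conjecture, $f_i(u;x_{-i})$ is within $Ne_{k-1}$ of $f_i(u;x_{-i}^*(t_{-i}))$. So $\|c-c_i^*(u\mid t_i)\|_\infty\le\delta+LNe_{k-1}$. By (1) and the choice of grid,
$$e_k\le\delta+\Lambda(\delta+LNe_{k-1}).$$
Iterating gives $e_K\le\xi$. ∎

The bound $\xi$ does not depend on the type space. We can make it as small as we like by choosing $\delta$ last.

### 3.2 The tree device

Fix integers $B\ge2$ and $J\ge1$. A **node** is a string of between $1$ and $J$ digits from $\{1,\dots,B\}$. The **tree device** draws a string of length $J$ uniformly and shows each player a prefix of it. The lengths of the prefixes are uniform on $\{1,\dots,J\}$, independently of each other and of the string. Thus each player sees a given node $u$ of length $j$ with probability $\rho(u):=1/(JB^j)$.

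Given plans $x_{-i}$, let $\mu_i(u;x_{-i})\in\Delta(A_{-i})$ be the distribution of the opponents' actions conditional on the string beginning with $u$. This is also their distribution conditional on $i$ seeing $u$.

If the last digit of $u$ exceeds $1$, let $u^-$ be $u$ with that digit lowered by one. Define
$$f_i(u;x_{-i}):=\begin{cases}\mu_i(u^-;x_{-i})&\text{if the last digit of }u\text{ exceeds }1,\\ a^0_{-i}&\text{otherwise.}\end{cases}$$
Treat the nodes as slots and date them in dictionary order, with each string before its extensions. There are $K\le2B^J$ dates.

**Lemma 3.2 (Forecasts are always accurate).** *These forecasts are ordered. Moreover, for all plans $x_{-i}$,*
$$\sum_u\rho(u)\,\|\mu_i(u;x_{-i})-f_i(u;x_{-i})\|_1\le\tau:=\frac2B+\sqrt{\frac{8\ln|A|}{J}} .$$

*Proof.* If the string begins with $u^-$, every player sees a prefix or an extension of $u^-$. All of these precede $u$. So $\mu_i(u^-;x_{-i})$ is a fixed average of products $\bigotimes_{j\ne i}x_j(u_j)$ over earlier nodes, and the forecasts are ordered.

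Write $\mu(u)$ for $\mu_i(u;x_{-i})$, allowing the empty string. Let $\bar u$ be $u$ without its last digit. Let $h_j$ be the average entropy of $\mu(u)$ over strings of length $j$. Each $\mu(\bar u)$ is the average of $\mu$ over the $B$ children of $\bar u$. Therefore the average of $\mathrm{KL}(\mu(u)\,\|\,\mu(\bar u))$ over strings of length $j$ is $h_{j-1}-h_j$. These differences sum to at most $\ln|A|$. By the inequalities of Pinsker and Jensen,
$$\sum_u\rho(u)\|\mu(u)-\mu(\bar u)\|_1\le\sqrt{2\ln|A|/J}.$$

Nodes ending in $1$ have total probability $1/B$, so they contribute at most $2/B$ to the sum in the lemma. For the other nodes,
$$\|\mu(u)-\mu(u^-)\|_1\le\|\mu(u)-\mu(\bar u)\|_1+\|\mu(u^-)-\mu(\bar u)\|_1 .$$
The map $u\mapsto u^-$ is injective and preserves both $\rho(u)$ and $\bar u$. So these nodes contribute at most $2\sqrt{2\ln|A|/J}$. ∎

For a profile of plans $x$, define two distributions on $A$:
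$$\sigma(x):=\sum_u\rho(u)\,x_i(u)\otimes\mu_i(u;x_{-i}),\qquad \sigma_i(x):=\sum_u\rho(u)\,x_i(u)\otimes f_i(u;x_{-i}).$$
The first is the true distribution of play, so it does not depend on $i$. The second pairs $i$'s actions with her forecasts. Lemma 3.2 gives
$$\|\sigma_i(x)-\sigma(x)\|_1\le\tau\quad\text{for all }i\text{ and }x.\tag{3}$$

Write $\Phi_i(x_i):=\sum_u\rho(u)\phi_i(x_i(u))$ for the average fee, and $d(x_i,y_i):=\sum_u\rho(u)\|x_i(u)-y_i(u)\|_1$ for the distance between plans. Every player's signal has distribution $\rho$, so
$$\|\sigma(x)-\sigma(y)\|_1\le\sum_jd(x_j,y_j),\qquad \sum_u\rho(u)\|\mu_i(u;x_{-i})-\mu_i(u;y_{-i})\|_1\le\sum_{j\ne i}d(x_j,y_j).\tag{4}$$

**Lemma 3.3 (The recursion finds an equilibrium).** *On every type space, the tree device and the plans $x^*$ of (2) form a $(2L\tau+2\eta)$-correlated equilibrium of $M$.*

*Proof.* Against $x^*_{-i}$, the plan $x_i^*(t_i)$ maximizes the expectation of $g_i(w_i;\sigma_i(x))-\Phi_i(x_i)$. By (3), replacing $\sigma_i$ with $\sigma$ changes the payoff of each plan by at most $L\tau$. The fee lies in $[0,2\eta]$. ∎

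## 4 Replacing equilibrium by iterated dominance

### 4.1 Private goods

**Theorem 4.1 (Simulation with private goods).** *Suppose goods are private. For every mechanism $M$ and every $\varepsilon>0$, there are a mechanism $M'$ and an integer $K$ such that $M'$ $\varepsilon$-simulates $M$ in $K$ rounds on every type space. Whenever $M$ is secure, so is $M'$.*

*Proof.* A message for $i$ in $M'$ is a plan for the tree device with values in $D_i$. The default is the constant plan $a_i^0$. Let $\gamma:=1/(1+N\tau)$. At message profile $x$, player $i$ pays $\gamma[p_i(\sigma_i(x))+\Phi_i(x_i)]$.

*Allocation.* Let $q_i$ and $\hat q_i$ be the distributions of $i$'s bundle under $q(\sigma(x))$ and $q(\sigma_i(x))$ respectively. By (3), $\|q_i-\hat q_i\|_1\le\tau$. The designer runs the following lottery.

- With probability $\gamma$, she draws an allocation $o$ from $q(\sigma(x))$. Each player $i$ keeps $o_i$ with probability $\min\{1,\hat q_i(o_i)/q_i(o_i)\}$, and otherwise gets nothing.
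- For each $i$ and $o_i$, with probability $\gamma\max\{0,\hat q_i(o_i)-q_i(o_i)\}$, she gives $o_i$ to $i$ and nothing to anyone else.
- With the remaining probability, she chooses $\varnothing$.

The first two items have total probability at most $\gamma(1+N\tau)=1$. Every allocation used is feasible, because goods are private. Player $i$ receives each nonempty bundle $o_i$ with probability exactly $\gamma\hat q_i(o_i)$.

*Incentives.* The empty bundle is worth zero. So $i$'s virtual payoff in $M'$ is exactly
$$\gamma\sum_u\rho(u)\Big[g_i\big(w_i;x_i(u),f_i(u;x_{-i})\big)-\phi_i(x_i(u))\Big].\tag{5}$$
Her forecasts do not depend on her own message, so a cursed response maximizes the expectation of each term separately. Lemma 3.1 applies, and every message in $C^{t_i}(K)$ has $d(x_i,x_i^*(t_i))\le\xi$.

Formula (5) also holds with true values in place of $w_i$. The default plan pays no fee, so security is preserved.

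*Approximation.* The lottery returns an unaltered draw from $q(\sigma(x))$, except with probability at most $(1-\gamma)+N\tau\le2N\tau$. Each payment is within $L(N+1)\tau+2\eta$ of $p_i(\sigma(x))$. By (4), a surviving profile has $\|\sigma(x)-\sigma(x^*(t))\|_1\le N\xi$. So its outcome is within
$$4N\tau+N\big(L(N+1)\tau+2\eta\big)+(1+NL)N\xi$$
of the outcome of $x^*(t)$.

Choose $\eta$ small, then $B$ and $J$ large, then $\delta$ small, so that this quantity and $2L\tau+2\eta$ are both below $\varepsilon$. None of these choices depends on the type space. Lemma 3.3 completes the proof. ∎

The theorem also covers level-$k$ players. From any anchor, level-$k$ play survives $k$ rounds of classical deletion (Cohen and Li, 2026, Proposition 5.3). So if all players have level at least $K$, the outcome of $M'$ is nearly the same whatever their levels and anchors.

### 4.2 Public decisions

We now drop the assumption that goods are private. This admits voting, public projects, and bilateral trade.

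**Theorem 4.2 (Simulation with fully cursed players).** *For every mechanism $M$ and every $\varepsilon>0$, there are a mechanism $M'$ and an integer $K'$ such that $M'$ $\varepsilon$-simulates $M$ in $K'$ rounds on every type space in which each type either has $\chi(t_i)=1$ or knows her own values. Whenever $M$ is secure, so is $M'$.*

The proof is in Appendix A.1. Each player submits a *rehearsal* plan, which is played against forecasts for a tiny cash stake, and many *live* plans, which determine the decision. She is insured, at her reported values, against differences between her opponents' live and rehearsal plans. The insurance stops after the first large difference. So it is always small, and it barely distorts her report of her values.

### 4.3 Why the device is needed

Could the same results hold with approximate Nash equilibrium as the target? They could not, even under complete information.

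**Example 4.3.** Each of two players chooses $a_i\in\{0,1\}$. Player $i$ pays $a_i/3$ and receives a good of her own with probability $a_i(1+a_j)/2$. Both players value their goods at a commonly known $v\in[0,1]$.

**Proposition 4.4.** *For small enough $\varepsilon$, no mechanism $\varepsilon$-simulates Example 4.3 at every $v$, in any number of rounds, if the equilibria in Definition 2.2 may not use a device.*

The proof is in Appendix A.2.

## 5 Guarantees

### 5.1 Rationalizability versus equilibrium

Fix the states and values, a distribution $H\in\Delta(\Theta)$, and a nonempty closed set $X\subseteq[0,1]$. Call a type space **admissible** if all degrees of cursedness lie in $X$, and beliefs come from a common prior that has marginal $H$ and gives every type positive probability. Thus $X=\{0\}$ describes rational players, and $X=[0,1]$ describes a designer who knows nothing about cursedness.

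The designer's payoff is $\omega(o,\theta)+\sum_i\alpha_ip_i$, for an arbitrary function $\omega$ and arbitrary weights $\alpha_i$. Revenue and welfare are special cases. We compare two guarantees.

- The **equilibrium guarantee** $G_E(M)$ is the infimum of her expected payoff over admissible type spaces and their cursed equilibria.
- The **rationalizable guarantee** $G_R(M)$ is the infimum over admissible type spaces of her expected payoff when, at each $(\theta,t)$, the profile in $\prod_iC^{t_i}(\infty)$ that is worst for her is played.

Equilibrium play is rationalizable, so $G_R(M)\le G_E(M)$.

The next lemma says that devices and small mistakes do not lower the equilibrium guarantee. For rational players, this follows from the theory of Bayes correlated equilibrium (Bergemann and Morris, 2016). For cursed players it needs a separate argument, because merging two types changes their virtual values.

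**Lemma 5.1 (Limits of correlated equilibria).** *Take a sequence of $\varepsilon_n$-correlated equilibria of $M$ on admissible type spaces, with $\varepsilon_n\to0$. The limit inferior of the designer's expected payoffs is at least $G_E(M)$.*

*Proof.* Let $\nu^n\in\Delta(\Theta\times A)$ be the distribution of states and actions. Pass to a subsequence that attains the limit inferior and converges to some $\nu$. It suffices to generate $\nu$ by an exact cursed equilibrium on an admissible type space.

Let $Y_i$ be the compact set of distributions on $\Theta\times A$ under which $i$'s action is constant. For $\beta\in Y_i$ and $\chi\in X$, form $i$'s virtual values using $\chi$ and the marginal of $\beta$ on $\Theta$. Consider her largest expected gain under $\beta$ from replacing her action by any element of $A_i$. Let $\mathrm{reg}_i(\beta)$ be the minimum of this gain over $\chi\in X$. The function $\mathrm{reg}_i$ is continuous and nonnegative, and its zero set $Z_i$ is nonempty and compact.

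In the $n$th equilibrium, let $\beta$ be $i$'s posterior on $\Theta\times A$ given her type and her realized action. Then $\mathbb E\beta=\nu^n$. Her action is independent of $\theta$ given her type, so $\beta$ agrees with her type's belief about $\theta$. She could switch to a plan that replaces each realized action by a best alternative, so $\mathbb E[\mathrm{reg}_i(\beta)]\le\varepsilon_n$. Outside any neighborhood of $Z_i$, the function $\mathrm{reg}_i$ is bounded away from zero. Hence the distance from $\nu^n$ to the convex hull of $Z_i$ vanishes.

That hull is compact, so it contains $\nu$. For each $i$, write $\nu=\sum_k\lambda_{ik}\beta_{ik}$, a finite convex combination with $\lambda_{ik}>0$ and $\beta_{ik}\in Z_i$.

Now draw $(\theta,a)$ from $\nu$. Conditionally independently across players, give $i$ type $k$ with probability $\lambda_{ik}\beta_{ik}(\theta,a)/\nu(\theta,a)$. Type $k$ then has posterior $\beta_{ik}$. Assign her a degree in $X$ that attains $\mathrm{reg}_i(\beta_{ik})=0$, and let her play the action specified by $\beta_{ik}$. The profile played is always $a$, and every type plays a cursed response. ∎

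**Theorem 5.2 (Equilibrium adds nothing to the optimal guarantee).** *Suppose that goods are private or that $X=\{1\}$. Then*
$$\sup_{M\text{ secure}}G_R(M)=\sup_{M\text{ secure}}G_E(M).$$

*Proof.* The left side is at most the right. For the converse, fix a secure $M$. Let $M_n$ be a secure mechanism that $(1/n)$-simulates $M$, from Theorem 4.1 or Theorem 4.2. Choose an admissible type space that comes within $1/n$ of the infimum defining $G_R(M_n)$. On this type space, all rationalizable outcomes of $M_n$ are within $1/n$ of those of a $(1/n)$-correlated equilibrium of $M$. The designer's payoff is Lipschitz in the outcome. So Lemma 5.1 gives $\liminf_nG_R(M_n)\ge G_E(M)$. ∎

Thus the optimal equilibrium guarantees for auctions are also optimal rationalizable guarantees. For example, take one good, rational bidders, and a known finite distribution of value profiles. Brooks and Du (2020, 2024) prove that $\sup G_E$ for revenue equals the infimum, over type spaces, of what a seller can earn when she knows the type space and chooses both the mechanism and the equilibrium. By Theorem 5.2, a seller who knows only $H$ and relies only on iterated dominance can come arbitrarily close to the same worst-case revenue.

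### 5.2 Common-value auctions

We return to the example from the introduction, which needs no tree. There is one good, worth $v_i(\theta)\in[0,1]$ to bidder $i$. Let $n:=\lceil\sqrt N\rceil$ and $S:=N+n-1$. A *share* is a probability $1/S$ of receiving the good.

In the **ladder auction**, each bidder orders $a_i\in\{0,\dots,n\}$ shares, with default $0$. Bidder $i$ finds the ladder at rung $k_i$, where $k_1:=0$. She moves it to $\ell_i:=\min\{k_i+a_i,n\}$ and receives one share for each rung climbed. The share that takes the ladder to rung $k$ costs $k/(nS)$. The ladder then drops to $k_{i+1}:=\max\{\ell_i-1,0\}$. At most $n+N-1=S$ shares are sold.

To break ties, each bidder submits a lottery $x_i\in D_i$ over orders and pays the fee $\phi_i(x_i)$. Bids are simultaneous. The pricing rule resembles the market maker of Hanson (2003) and the gradual Dutch auctions used to sell digital assets.

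**Proposition 5.3 (Full surplus without equilibrium).** *There are $\eta$ and $\delta$, depending only on $N$, with the following property. On every common-prior type space, with any degrees of cursedness, all play that survives $N$ rounds in the ladder auction yields expected revenue at least*
$$\frac1N\sum_i\mathbb E[v_i]-\frac2{\sqrt N}.$$

*Proof.* Give bidder $i$ one slot, dated $i$. Let her forecast be that earlier bidders use their lotteries and later bidders order nothing. These forecasts are ordered, and her payoff against her forecast is her actual payoff. By Lemma 3.1, every lottery that survives $N$ rounds is within $\xi$ of $x_i^*(t_i)$. Fees are nonnegative and sales revenue lies in $[0,1]$. So revenue is at least the sales revenue under $x^*$, less $N\xi$.

Let $F(k):=1+\dots+k$, with $F(0):=0$. Sales revenue is
$$\frac1{nS}\sum_i\big[F(\ell_i)-F(k_i)\big]\ \ge\ \frac1{nS}\sum_i\big[F(\ell_i)-F(k_{i+1})\big]=\frac1{nS}\sum_i\ell_i .$$

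As in Brooks and Du (2021), consider a local upward deviation: bidder $i$ replaces each order $a_i$ by $\min\{a_i+1,n\}$. Write $w_i\in[0,1]$ for her virtual value of the good. Before fees, she gains
$$\frac1S\Big(w_i-\frac{\ell_i+1}n\Big)\mathbf 1\{\ell_i<n\}\ \ge\ \frac1S\Big(w_i-\frac{\ell_i+1}n\Big).$$
Under $x^*$, her expected gain is at most $2\eta$. The common prior gives $\mathbb E[w_i]=\mathbb E[v_i]$. So $\mathbb E[\ell_i]/n\ge\mathbb E[v_i]-1/n-2\eta S$. Expected revenue is therefore at least
$$\frac1N\sum_i\mathbb E[v_i]-\frac{n-1}S-\frac1n-2\eta N-N\xi .$$
Since $(n-1)/S+1/n<2/\sqrt N$, it suffices to choose $\eta$ and then $\delta$ small. ∎

With a common value $v$, the bound is $\mathbb E[v]-2/\sqrt N$. Du (2018) proved that the full surplus can be approached robustly in equilibrium, and Brooks and Du (2021) obtained the rate $1/\sqrt N$. Proposition 5.3 reaches that rate without equilibrium and without correct inference. A seller who trusts only $k$ rounds of reasoning, with $2\le k\le N$, can run the auction among $k$ bidders and lose at most $2/\sqrt k$.

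## 6 Conclusion

These results have several limits.

The general construction is large. For fixed $N$ and $L$, Theorem 4.1 uses $|A|^{O(\varepsilon^{-2}\log(1/\varepsilon))}$ rounds of deletion. It shows that deep reasoning can substitute for coordination, and makes no claim that people reason so deeply. It also relies on lotteries and quasilinear utility, and it preserves budget balance only up to $\varepsilon$.

The designer does not choose which correlated equilibrium is simulated. This is harmless for worst-case guarantees, but it matters if the original mechanism has both good and bad equilibria.

One case remains open: public decisions, with interdependent values, among players who are not fully cursed. There, a forecast error cannot be corrected in kind, and a player's report of her expected values does not suffice to price it in cash.

An analyst who takes the game as given may still need equilibrium to make a prediction. A designer can choose the game. If she allocates private goods and cares about the worst case, she loses nothing by giving up the equilibrium hypothesis, however cursed her bidders are.

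## Appendix A. Omitted proofs

### A.1 Proof of Theorem 4.2

On the type spaces in question, each type is certain of her virtual value $w_i$. It lies in $W:=\{w\in[-1,1]^O:w(\varnothing)=0\}$.

*Parameters.* Choose them in the following order.

1. Take $\eta$ and $s$ small, with $\gamma:=1-4N|O|s>0$.
2. Let $\kappa:=s/(4\Lambda N^2)$ and $R:=\lceil2/\kappa\rceil$.
3. Choose the tree so that $\Lambda L\tau\le\kappa/8$.
4. Choose $\delta$ so that $\xi+\delta+\Lambda LN\xi\le\kappa/8$, and let $s':=s\delta/2$.
5. Choose a finite grid $W_0\subset W$ containing $0$, fine enough for Step 1 below.

*The mechanism.* Player $i$ submits two value reports $r_i,r_i'\in W_0$, a rehearsal plan $z_i$, and live plans $y_i^1,\dots,y_i^R$. All plans take values in $D_i$.

For each $k$, with probability $\gamma/R$ the allocation is drawn from $q(\sigma(y^k))$. Each $o\ne\varnothing$ receives additional probability $s\sum_j(2+r_j(o)+r_j'(o))$, which lies in $[0,4Ns]$. The remaining probability goes to $\varnothing$.

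Let $I_i^k:=1$ if $d(y_j^l,z_j)\le\kappa$ for all $j\ne i$ and all $l<k$, and let $I_i^k:=0$ otherwise. Player $i$ pays
$$\frac s2\big(\|r_i\|_2^2+\|r_i'\|_2^2\big)+\frac\gamma R\sum_k\big[p_i(\sigma(y^k))+\Phi_i(y_i^k)\big].$$
She receives a rehearsal transfer $s'[g_i(r_i';\sigma_i(z))-\Phi_i(z_i)]$ and an insurance transfer
$$\frac\gamma R\sum_kI_i^k\big[g_i(r_i;\sigma(y_i^k,z_{-i}))-g_i(r_i;\sigma(y^k))\big].$$
She also receives the constant $(1-\gamma)+s'L+LN\kappa$.

The indices with $I_i^k=1$ form an initial segment. At all but the last of them, every opponent has $d(y_j^k,z_j)\le\kappa$. So by (4), at every message profile,
$$\frac1R\sum_kI_i^k\,\|\sigma(y_i^k,z_{-i})-\sigma(y^k)\|_1\le(N-1)\kappa+\frac2R\le N\kappa.\tag{6}$$

*Step 1: value reports.* Fix any conjecture and the rest of $i$'s message. As a function of $r_i$, her expected virtual payoff is a constant plus
$$-\tfrac s2\|r_i-w_i\|_2^2+r_i\cdot h,$$
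where $\|h\|_2\le N\kappa$ by (6). The maximizer over $W$ is the projection of $w_i+h/s$, which is within $N\kappa/s$ of $w_i$. The same argument applies to $r_i'$, with $\|h\|_2\le s'$. These objectives are uniformly Lipschitz and strongly concave. So if $W_0$ is fine enough, every cursed response to every conjecture has
$$\|r_i-w_i\|_\infty\le2N\kappa/s,\qquad\|r_i'-w_i\|_\infty\le2s'/s=\delta .$$

*Step 2: rehearsal plans.* The plan $z_i$ enters $i$'s payoff only through her rehearsal transfer. With the bound on $r_i'$, this verifies the hypothesis of Lemma 3.1. After $K$ rounds, $d(z_i,x_i^*(t_i))\le\xi$.

*Step 3: live plans.* Fix $k$, and consider any stage after at least $K$ rounds. Suppose that every surviving message of every type has $d(y_j^l,z_j)\le\kappa$ for all $l<k$, and $d(y_j^k,z_j)\le e$. Take a message of $t_i$ that survives one more round, and a conjecture that justifies it.

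Under this conjecture, $I_i^k=1$ with certainty. Player $i$'s own plans do not affect any $I_i^l$. So the part of her virtual payoff that depends on $y_i^k$ is $\gamma/R$ times
$$g_i(w_i;\sigma(y_i^k,z_{-i}))+(r_i-w_i)\cdot\big[q(\sigma(y_i^k,z_{-i}))-q(\sigma(y^k))\big]-\Phi_i(y_i^k).$$
This is additive across nodes. Hence $y_i^k(u)$ maximizes $c(u)\cdot y-\phi_i(y)$ over $D_i$, where $c(u)$ is the conjectured expectation of
$$g_i\big(w_i;\cdot,\mu_i(u;z_{-i})\big)+(r_i-w_i)\cdot\big[q(\cdot,\mu_i(u;z_{-i}))-q(\cdot,\mu_i(u;y^k_{-i}))\big].$$
We have $\|c(u)\|_\infty\le L+4\le5L$. By Lemma 3.2, inequality (4), and Steps 1 and 2,
$$\sum_u\rho(u)\|c(u)-c_i^*(u\mid t_i)\|_\infty\le L\tau+LN\xi+\frac{2N\kappa}{s}\,Ne .$$
By (1), the choice of $D_i$, and Step 2,
$$d(y_i^k,z_i)\le\xi+\delta+\Lambda\Big(L\tau+LN\xi+\frac{2N^2\kappa}{s}e\Big)\le\frac\kappa4+\frac e2 .$$
Starting from the trivial bound $e=2$, we reach $e\le\kappa$ within $\lceil\log_2(4/\kappa)\rceil$ rounds. Apply this to $k=1,\dots,R$ in turn. After $K':=K+R\lceil\log_2(4/\kappa)\rceil$ rounds, every live plan has $d(y_i^k,x_i^*(t_i))\le\kappa+\xi\le2\kappa$.

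*Step 4: approximation and security.* At a surviving profile, the allocation is within $2(1-\gamma)+2N\kappa$ of that under $x^*(t)$. Each payment is within
$$s|O|+(L+1)(1-\gamma)+4LN\kappa+2\eta+2s'(L+\eta)$$
of that under $x^*(t)$. These quantities and $2L\tau+2\eta$ all vanish as $s,\eta\to0$. Lemma 3.3 then gives the simulation.

The default message sets $r_i=r_i'=0$ and every plan constant at $a_i^0$. If $M$ is secure, this message earns nonnegative utility from the live draws and their payments. It loses at most $1-\gamma$ from the other allocations, at most $s'L$ from the rehearsal transfer, and by (6) at most $LN\kappa$ from the insurance transfer. The constant covers these losses. ∎

### A.2 Proof of Proposition 4.4

Suppose that some mechanism does so. Let $m(v)$ be the sum of the two players' probabilities of choosing $1$, in the $\varepsilon$-Nash equilibrium simulated at $v$. Total payments in that equilibrium are $m(v)/3$. Action $0$ is strictly dominant at $v=0$ and action $1$ at $v=1$, so $m(0)\le6\varepsilon$ and $m(1)\ge2-12\varepsilon$.

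By induction on rounds and compactness of the set of conjectures, each message survives a given number of rounds on a closed set of values. There are finitely many messages. So for $v'$ near enough to $v$, every profile that survives at $v'$ also survives at $v$. Its outcome is within $\varepsilon$ of both simulated outcomes, so $|m(v')-m(v)|\le6\varepsilon$.

Let $v_1:=\inf\{v:m(v)\ge\tfrac12\}$ and $v_2:=\inf\{v:m(v)\ge\tfrac32\}$. Then $v_1\le v_2$. For small $\varepsilon$, the numbers $m(v_1)$ and $m(v_2)$ are within $6\varepsilon$ of $\tfrac12$ and $\tfrac32$. Let $\varepsilon\to0$ along a convergent subsequence. We obtain values $v_1\le v_2$ with exact Nash equilibria whose probabilities sum to $\tfrac12$ and $\tfrac32$.

Against probability $y$, the gain from choosing $1$ is $v(1+y)/2-\tfrac13$. Every Nash equilibrium is symmetric. Indeed, if $y_1>y_2$, then player 1's gain is nonnegative, so player 2's gain is positive and $y_2=1$, a contradiction. The two equilibria therefore have $y=\tfrac14$ and $y=\tfrac34$. Indifference gives $v_1=\tfrac8{15}>\tfrac8{21}=v_2$, a contradiction. ∎
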